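\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}

\def\cX{{\mathcal X}}
\def\cI{{\mathcal I}}
\def\Gnp{{\mathcal G}(n,p)}
\def\Gnnp{{\mathcal G}(n,n,p)}
\def\rmin{f_{\min}}
\def\rmax{f_{\max}}
\def\ravg{f_{\rm avg}}
\def\fKn{f_{\rm Kneser}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Optimal minimum difference representations\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rmin(G)$ be the least $k$ for which the vertices of $G$ can be given sets $A_v$ so that $u$ and $v$ are adjacent exactly when both $A_u\setminus A_v$ and $A_v\setminus A_u$ have at least $k$ elements. F\"uredi and Kantor proved that $\rmin$ has order $n/\log n$ for random bipartite graphs, and asked whether the same is true for $\Gnp$. We find the asymptotic value in both models. For constant $0<p<1$ and $G\in\Gnp$, with high probability
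\[
\rmin(G)=\left(\min\left\{\frac{H(p)}2,\ \frac{\log_2(1/p)}4\right\}+o(1)\right)\frac n{\log_2 n},
\]
where $H$ is the binary entropy function. For the random bipartite graph on $n+n$ vertices the constant is $H(p)/2$. We also show that the maximum of $\rmin$ over all $n$-vertex graphs has order $n/\log n$, while the corresponding parameters for maximum and average differences can be linear in $n$.
\end{abstract}

\section{Difference representations of random graphs}

One way to describe a graph is to give each vertex a finite set and to join two vertices when their sets are far apart. Boros, Gurvich and Meshulam~\cite{BGM} introduced three versions of this idea.

\begin{definition}
Let $k$ be a positive integer. Finite sets $(A_v:v\in V)$ form a {\em $k$-min-difference representation} of the graph $G=(V,E)$ if for all distinct $u,v\in V$
\[
uv\in E\iff \min\{|A_u\setminus A_v|,\,|A_v\setminus A_u|\}\ge k .
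\]
The least such $k$ is $\rmin(G)$. Replacing the minimum of the two numbers by their maximum or their average defines $\rmax(G)$ and $\ravg(G)$.
\end{definition}

All three parameters are at most the {\em Kneser rank} $\fKn(G)$, the least $k$ for which $G$ is the disjointness graph of a family of distinct $k$-sets.

Throughout, logarithms are to base $2$, the probability $0<p<1$ is constant, $q=1-p$, and $H=H(p)=-p\log p-q\log q$. We write $\Gnp$ for the binomial random graph and $\Gnnp$ for its bipartite version on $n+n$ vertices.

Balogh and Prince~\cite{BP} showed that $\rmin$ is unbounded. The main theorem of F\"uredi and Kantor~\cite{FK} says that $\rmin(G)=\Omega(n/\log n)$ with high probability for $G\in\Gnnp$. They also proved $\fKn(G)=O(n/\log n)$ in both models, and Guo, Patton and Warnke~\cite{GPW} extended this upper bound to the Prague dimension. For almost all $n$-vertex graphs, however, the lower bound on $\rmin$ in~\cite{FK} is only $\Omega(\log n/\log\log n)$, and the first problem posed there is whether $\Omega(n/\log n)$ holds in $\Gnp$.

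We sharpen the theorem of F\"uredi and Kantor to an asymptotic formula, and we solve their problem with the same precision.

\begin{theorem}\label{th:bip}
For $G\in\Gnnp$, with high probability
\[
\rmin(G)=\left(\frac{H(p)}2+o(1)\right)\frac n{\log n}.
\]
The same formula holds for $\rmax(G)$ and $\ravg(G)$.
\end{theorem}

\begin{theorem}\label{th:main}
For $G\in\Gnp$, with high probability
\[
\rmin(G)=\left(\min\left\{\frac{H(p)}2,\ \frac{\log(1/p)}4\right\}+o(1)\right)\frac n{\log n}.
\]
In particular, almost all graphs on $n$ vertices have $\rmin(G)=(\frac14+o(1))\,n/\log n$.
\end{theorem}

The two terms in the minimum are equal at a single point $p_0\approx 0.2965$, and the first is the smaller one for $p<p_0$. For $p>p_0$ the minimum difference is more economical, by a constant factor, than the other three kinds of representation; see Proposition~\ref{pr:avg}.

\section{The largest value of $\rmin$}

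The second term in Theorem~\ref{th:main} comes from a bound that holds for every graph. Recall that $\chi(\overline G)$ is the least number of cliques partitioning $V(G)$.

\begin{theorem}\label{th:chi}
Every graph $G$ satisfies $\rmin(G)\le\lceil\chi(\overline G)/2\rceil+1$.
\end{theorem}

The second problem in~\cite{FK} asks for the maximum of $\rmin$ over all $n$-vertex graphs, and whether $\rmin$, $\rmax$ and $\ravg$ are always $o(n)$. The general upper bound given there is $n-1$. We determine the order of magnitude.

\begin{theorem}\label{th:max}
As $n\to\infty$,
\[
\left(\frac12-o(1)\right)\frac n{\log n}\le\max_{|V(G)|=n}\rmin(G)\le(3+o(1))\frac n{\log n}.
\]
Graphs with clique number $o(\log n)$ satisfy $\rmin(G)\le(\frac12+o(1))\,n/\log n$, and for them the constant $\frac12$ is best possible.
\end{theorem}

So the largest value is asymptotically at least twice the typical one. For $\rmax$ and $\ravg$ the answer to the question is negative (Proposition~\ref{pr:two}).

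The lower bounds are proved in Sections~\ref{s:lower} and~\ref{s:avg}, and the upper bounds in Section~\ref{s:upper}. For the inequalities of Chernoff and Hoeffding see~\cite{JLR}.

\section{On the information carried by a representation}\label{s:lower}

\subsection{Cutting families}

Our families of sets may have repeated members. Let $V$ be linearly ordered. A set $X\subseteq V$ {\em cuts} the pair $u<v$ if $u\in X$ and $v\notin X$. A family $\cX$ is a {\em $k$-cutting family} of the ordered graph $G$ if the edges of $G$ are exactly the pairs cut by at least $k$ members of $\cX$.

\begin{lemma}\label{l:cut}
A graph has a $k$-min-difference representation if and only if it has a $k$-cutting family for some order of its vertices.
\end{lemma}

\begin{proof}
Given a representation, order the vertices so that $|A_v|$ is nondecreasing, and take the set $\{v:a\in A_v\}$ for each element $a$. A pair $u<v$ is cut $|A_u\setminus A_v|$ times, and this is the smaller of the two differences.

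Conversely, add $k$ copies of every final segment of the order to a $k$-cutting family. These cut no pair. Let $A_v$ be the set of members containing $v$. For $u<v$ we have $|A_v\setminus A_u|\ge k$, and $|A_u\setminus A_v|$ is the number of members cutting the pair.
\end{proof}

We treat all random models together. Let $\Gamma$ be either $K_n$ or a complete $r$-partite graph on $V=[n]$, where $r\ge2$ is fixed. Let $G^*\in\Gnp$ and $G=G^*\cap\Gamma$. Put
\[
\lambda=\log n,\quad \eps=\lambda^{-0.01},\quad R=\lambda^{0.2},\quad h=\lambda^{0.5},\quad \Delta=\lambda^{0.9},\quad L=\lceil\lambda^{1.1}\rceil,
\]
and
\[
w=\left\lceil\frac{(2+\eps)\lambda}{\log(1/p)}\right\rceil\ \text{ if }\Gamma=K_n,\qquad
w=r(2\Delta+1)\ \text{ if $\Gamma$ is $r$-partite.}
\]
We assume that $n$ is large. This section is devoted to the following bound.

\begin{theorem}\label{th:lower}
For every fixed $\delta>0$, with high probability
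\[
\rmin(G)>k_0:=\frac{He(\Gamma)-\delta n^2}{n\max\{\lambda,\,Hw\}}.
\]
\end{theorem}

The starting point is taken from~\cite{FK}: once the sets are ordered by size, a non-edge is cut fewer than $k$ times, and this limits the number of representations. We show that a member of a cutting family usually looks like a final segment, apart from a short window at its boundary and some exceptional vertices, called flips. There are at most $(1+o(1))kn$ flips in all. A flip in a complicated set costs $\lambda$ bits to describe. A flip in a simple set costs only $o(\lambda)$ bits, provided that we give up on $w$ pairs of vertices, which are worth $Hw$ bits.

\subsection{The structure of cutting families of random graphs}

\begin{lemma}\label{l:random}
With high probability the following hold.
\begin{itemize}
\item[\rm(P1)] If $S,T\subseteq V$ are disjoint and $\eps L\le|S|,|T|\le L$, then the number of non-edges of $G^*$ between $S$ and $T$ differs from $q|S||T|$ by at most $\eps|S||T|$.
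\item[\rm(P2)] If every vertex of $G[U]$ has fewer than $2\Delta$ non-neighbours in $U$, then $|U|\le w$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hoeffding's inequality a given pair $S,T$ violates (P1) with probability at most $2\exp(-2\eps^4L^2)\le2\exp(-2\lambda^{2.16})$. There are at most $n^{2L}=2^{O(\lambda^{2.1})}$ such pairs.

If $\Gamma$ is $r$-partite, then a set $U$ as in (P2) has at most $2\Delta+1$ vertices in each part. If $\Gamma=K_n$ and (P2) fails, then some $w$-set spans at most $w\Delta$ non-edges. The expected number of these sets is at most
\[
n^w(w^2)^{w\Delta}p^{\binom w2-w\Delta}\le2^{w(-\eps\lambda/2+O(\Delta\log\lambda))}=o(1).\qedhere
\]
\end{proof}

Suppose from now on that (P1) and (P2) hold, and that $\cX$ is a $k$-cutting family of $G$ for some order, with $k\le k_0\le n/(2\lambda)$. All estimates below are uniform in these data.

Divide the order into consecutive intervals $J_1,\dots,J_m$ of size $L$, where $m=\lfloor n/L\rfloor$, and a remainder. Let $I_t$ consist of the vertices of $J_t$ that have at least $(q-\eps)L$ non-neighbours of $G^*$ in each of $J_{t-1}$ and $J_{t+1}$ (whichever exist). By (P1) we have $|J_t\setminus I_t|<2\eps L$. Hence $V'=\bigcup I_t$ contains all but $o(n)$ vertices. Replace every $X\in\cX$ by $X\cap V'$. This does not change how often a pair in $V'$ is cut, and we consider cuts only for such pairs.

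For a member $X$ we use the following terms.
\begin{itemize}
\item The interval $I_t$ is {\em low} if $|I_t\cap X|<\eps L$, and {\em high} if $|I_t\setminus X|<\eps L$. It cannot be both.
\item An index $t<m$ is a {\em drop} if $I_t$ is not low and $I_{t+1}$ is not high.
\item The interval $I_t$ is {\em calm} if $I_t$ and $I_{t+1}$ are both low, or $I_{t-1}$ and $I_t$ are both high.
\item A {\em flip} is a vertex of $X$ in a calm low interval, or a vertex outside $X$ in a calm high interval.
\end{itemize}
Put
\[
\Phi=\frac{q+\eps}{q-4\eps}\,kn=(1+o(1))kn\le\frac{n^2}\lambda .
\]

\begin{lemma}\label{l:flips}
The members of $\cX$ have at most $\Phi$ flips and at most $\Phi/R$ drops altogether.
\end{lemma}

\begin{proof}
Call a non-edge of $G^*$ between some $I_t$ and $I_{t+1}$ a {\em link}. By (P1) there are at most $(q+\eps)Ln$ links. Each is a non-edge of $G$, so links are cut at most $(q+\eps)Lkn$ times in total.

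A flip of $X$ in a low interval $I_t$ has at least $(q-\eps)L-2\eps L-\eps L$ links to $I_{t+1}\setminus X$, and $X$ cuts all of them. Likewise a flip in a high interval $I_t$ has at least $(q-4\eps)L$ links to $I_{t-1}\cap X$. The former links join two low intervals and are counted at their earlier end. The latter join two high intervals and are counted at their later end. So no link is counted twice for the same $X$, and the first bound follows.

At a drop, $X$ cuts at least $(q-\eps)\eps^2L^2$ links by (P1). Thus there are at most $\Phi/(\eps^2L)\le\Phi/R$ drops.
\end{proof}

Breaking the sequence $I_1,\dots,I_m$ after each drop of $X$ divides it into {\em runs}. Inside a run, an interval that is not low can only be followed by a high one. So a run consists of some low intervals, then at most one interval that is neither low nor high, and then some high intervals. Its non-calm intervals are the last low one, the middle one and the first high one, as far as they exist. They form one, two or three consecutive intervals, and we call their union the {\em window} of the run.

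Call a pair of vertices {\em near} if their positions in the order differ by less than $3L$. There are at most $3Ln$ near pairs, and all pairs inside a window are near. A member of $\cX$ is {\em light} if it has no drop, has at most $R$ flips, and cuts at most $RL$ near non-edges of $G$. Otherwise it is {\em heavy}. At most $3Lnk/(RL)\le 3\Phi/R$ members violate the last condition. By Lemma~\ref{l:flips},
\begin{equation}\label{eq:heavy}
\text{there are at most $5\Phi/R$ heavy sets, with at most $6\Phi/R$ runs in total.}
\end{equation}
A light set $X$ has a single window $Z$. A vertex of $V'$ before $Z$ is in $X$ exactly when it is a flip, and a vertex of $V'$ after $Z$ is in $X$ exactly when it is not a flip.

\subsection{Counting heavy sets and light sets}

The heavy sets will be described completely.

\begin{cl}\label{cl:heavy}
Given the order, $V'$, $k$ and a number $0\le x\le\Phi$, there are at most $2^{\lambda x+o(n^2)}$ possible families of heavy sets with at most $x$ flips in total.
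\end{cl}

\begin{proof}
Describe a run of $X$ by its last index, the first and last index of its window, and the intersection of $X$ with the window. There are at most $n^32^{3L}\le2^{4L}$ such descriptions. The set $X$ is determined by the descriptions of its runs and by its flips. List these for each heavy set, followed by a stop symbol. By~\eqref{eq:heavy} we obtain a word of length at most $2\Phi$ with three kinds of symbols. The number of these words is at most
\[
3^{2\Phi+1}\cdot2^{24L\Phi/R}\cdot n^x,
\]
and $L\Phi/R=O(n^2\lambda^{-0.1})$.
\end{proof}

We cannot afford to describe a light set on its whole window. The next lemma does so cheaply on all but $w$ vertices. Its proof is a variant, for ordered graphs, of the container algorithm of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{l:cont}
Let $Z\subseteq V$ with $|Z|\le3L$. There is a list of $2^{O(\lambda^{0.8}\log\lambda)}$ pairs $(P,U)$ of subsets of $Z$, depending only on the ordered graph $G[Z]$, with the following property. If $Y\subseteq Z$ cuts at most $RL$ non-edges of $G[Z]$, then some pair on the list satisfies $Y\setminus U=P$ and $|U|\le w$.
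\end{lemma}

\begin{proof}
Let $S$ be the set of vertices that lie in more than $h$ of the non-edges of $G[Z]$ cut by $Y$. Then $|S|\le2RL/h=O(\lambda^{0.8})$. Start with $U=Z\setminus S$. As long as some vertex of $U$ has at least $\Delta$ later non-neighbours in $U$ or at least $\Delta$ earlier non-neighbours in $U$, take the first such vertex $v$ and proceed as follows.
\begin{itemize}
\item If $v$ has at least $\Delta$ later non-neighbours in $U$, guess that $v\notin Y$. If this is wrong, guess that all these non-neighbours are in $Y$.
\item Otherwise guess that $v\in Y$. If this is wrong, guess that all earlier non-neighbours of $v$ in $U$ are outside $Y$.
\end{itemize}
Then remove from $U$ every vertex about which a guess was made. When the process stops, $|U|\le w$ by (P2).

Let $T$ be the set of wrongly guessed vertices. A step whose first guess is wrong removes at least $\Delta$ vertices, so there are at most $3L/\Delta$ such steps. Every further wrong guess in that step gives a cut non-edge at $v$. Since $v\notin S$, there are at most $h$ of them. Hence $|T|\le(h+1)3L/\Delta=O(\lambda^{0.7})$.

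The triple $(S,S\cap Y,T)$ allows us to repeat the process without knowing $Y$. It therefore determines the final set $U$ and $P=Y\setminus U$. There are $2^{O(\lambda^{0.8}\log\lambda)}$ such triples.
\end{proof}

For each light set $X$, with window $Z$, choose a pair $(P,U)$ for $Y=X\cap Z$. For each flip $z$ of $X$ form the {\em token} $(z,Z,P,U)$. The {\em sketch} of $\cX$ consists of
\begin{itemize}
\item[(a)] the number $k$, the order, the set $V'$, and the edges of $G$ among the near pairs;
\item[(b)] the set $D$ of pairs of vertices that are flips of a common light set;
\item[(c)] the multiset of all tokens.
\end{itemize}
The sketch does not record which tokens come from the same set.

\begin{cl}\label{cl:sketch}
As $G^*$, the order, $k$ and $\cX$ range over all choices allowed above, only $2^{o(n^2)}$ different sketches arise.
\end{cl}

\begin{proof}
There are at most $n\cdot n!\,2^n2^{3Ln}=2^{o(n^2)}$ choices for (a). Since $|D|\le R\Phi=o(n^2)$, there are $2^{o(n^2)}$ choices for (b). Given (a), there are at most $3m$ possible windows, and the list of Lemma~\ref{l:cont} is known for each. So the tokens come from a known set of size $M\le n^22^{O(\lambda^{0.8}\log\lambda)}$. There are at most $N_0=\lceil n^2/\lambda\rceil$ tokens, so the number of choices for (c) is at most
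\[
\binom{M+N_0}{N_0}\le\bigl(e(1+M/N_0)\bigr)^{N_0}=2^{O(n^2\lambda^{-0.2}\log\lambda)}.\qedhere
\]
\end{proof}

Call a pair of vertices {\em open} if it meets $V\setminus V'$, is near, belongs to $D$, or has the form $\{z,v\}$ with $v\in U$ for some token $(z,Z,P,U)$. This notion depends only on the sketch $\sigma$. Let $Q(\sigma)$ be the set of edges of $\Gamma$ that are not open. If $\sigma$ has $y$ tokens, then
\begin{equation}\label{eq:Q}
|Q(\sigma)|\ge e(\Gamma)-wy-o(n^2).
\end{equation}

\begin{cl}\label{cl:decode}
The sketch $\sigma$ and the family of heavy sets determine $E(G)\cap Q(\sigma)$.
\end{cl}

\begin{proof}
Let $u<v$ be a pair that is not open. It suffices to find the number of light sets that cut it. Let $X$ be light with window $Z$. As $uv\notin D$, at most one of $u,v$ is a flip of $X$.

Suppose that neither is a flip. If $X$ cuts the pair, then $u$ is not before $Z$ and $v$ is not after $Z$. So both lie in $Z$ and the pair is near, a contradiction.

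The remaining light sets correspond bijectively to the tokens $(z,Z,P,U)$ with $z\in\{u,v\}$. Let $z'$ be the other vertex of the pair. It is not a flip of $X$, and $z'\notin U$. Thus $z\in X$ if and only if $z$ is before $Z$, and $z'\in X$ if and only if $z'\in P$ or $z'$ is after $Z$. So the token tells us whether $X$ cuts the pair.
\end{proof}

\subsection{Proofs of the lower bounds}

Let $Q\subseteq E(\Gamma)$, and let $\mathcal C$ be a collection of subsets of $Q$, both fixed in advance. Then
\begin{equation}\label{eq:ent}
\Pr\bigl(E(G)\cap Q\in\mathcal C\bigr)\le e^{-cn^2}+|\mathcal C|\,2^{-H|Q|+\delta n^2/2}
\end{equation}
for some $c=c(p,\delta)>0$. Indeed, the outcome $C$ has probability $p^{|C|}q^{|Q|-|C|}$. This can exceed $2^{-H|Q|+\delta n^2/2}$ only if $\bigl||C|-p|Q|\bigr|=\Omega(n^2)$, and by Hoeffding's inequality such outcomes have total probability at most $e^{-cn^2}$.

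\begin{proof}[Proof of Theorem~\ref{th:lower}]
The collection of sketches in Claim~\ref{cl:sketch} is not random. Fix a sketch $\sigma$ in it, with $y$ tokens. Let $\mathcal C(\sigma)$ consist of the sets $E(G)\cap Q(\sigma)$ over all choices that lead to $\sigma$. In each of them the heavy sets have at most $\Phi-y$ flips. Claims~\ref{cl:heavy} and~\ref{cl:decode} give
\[
|\mathcal C(\sigma)|\le2^{\lambda(\Phi-y)+o(n^2)} .
\]
Since $k\le k_0$, we have
\[
\lambda(\Phi-y)+Hwy\le\Phi\max\{\lambda,Hw\}\le He(\Gamma)-\delta n^2+o(n^2).
\]
Now \eqref{eq:Q} and \eqref{eq:ent} yield
\[
\Pr\bigl(E(G)\cap Q(\sigma)\in\mathcal C(\sigma)\bigr)\le e^{-cn^2}+2^{-\delta n^2/2+o(n^2)}.
\]
The sum of these probabilities over the $2^{o(n^2)}$ sketches tends to $0$. If (P1) and (P2) hold and $\rmin(G)\le k_0$, then one of these events occurs. Lemma~\ref{l:random} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds on $\rmin$ in Theorems~\ref{th:bip}, \ref{th:main} and~\ref{th:max}]
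For $\Gamma=K_n$ we have $e(\Gamma)\sim n^2/2$ and $w\sim2\lambda/\log(1/p)$. As $\delta$ is arbitrary, this gives the bound in Theorem~\ref{th:main}.

For $r$-partite $\Gamma$ we have $w=o(\lambda)$. Taking $\Gamma=K_{n,n}$, with $2n$ in place of $n$, gives the bound in Theorem~\ref{th:bip}. Taking $p=1/2$ and $r$ nearly equal parts gives $r$-partite graphs with
\[
\rmin(G)\ge\left(1-\frac1r-o(1)\right)\frac n{2\log n}.
\]
Letting $r$ grow sufficiently slowly, we obtain graphs with clique number $o(\log n)$ and with $\rmin(G)\ge(\frac12-o(1))\,n/\log n$.
\end{proof}

\section{Maximum and average differences}\label{s:avg}

For the other two parameters the order plays no role. Say that $X$ {\em separates} a pair if it contains exactly one of its vertices. The sets $\{v:a\in A_v\}$ separate the pair $uv$ exactly $|A_u\bigtriangleup A_v|$ times. The next bound sharpens the constants in the corresponding result of~\cite{FK}.

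\begin{prop}\label{pr:avg}
For $G\in\Gnp$ and for $G\in\Gnnp$, with high probability
\[
\rmax(G),\ \ravg(G)\ge\left(\frac{H(p)}2-o(1)\right)\frac n{\log n}.
\]
\end{prop}

\begin{proof}
Let $G=G^*\cap\Gamma$ as before. For $\emptyset\ne X\subsetneq V$ put $x=\min\{|X|,n-|X|\}$. The probability that $X$ separates fewer than $(q-\eps)x(n-x)$ non-edges of $G^*$ is at most $\exp(-\eps^2xn)$, and there are at most $2n^x$ sets with a given $x$. So with high probability this happens for no $X$. Also, with high probability $G^*$ has at most $(q+\eps)n^2/2$ non-edges.

Assume both properties, and take a representation of either kind with $k\le(He(\Gamma)-\delta n^2)/(n\lambda)$. Discard the elements common to all sets $A_v$. Every non-edge is separated fewer than $2k$ times, so the sets $X=\{v:a\in A_v\}$ satisfy
\[
\sum_X x\left(1-\frac xn\right)\le(1+o(1))kn .
\]
In particular $\sum x\le3kn$, and there are $2^{O(kn)}$ choices for the sequence of the numbers $x$. By convexity $n^{x/n}\le1+x\le2x$, whence $\binom nx\le(en/x)^x\le(2e)^xn^{x(1-x/n)}$. So the number of possible graphs is at most $2^{O(kn)}n^{(1+o(1))kn}$ for each $k$, and at most $2^{He(\Gamma)-\delta n^2+o(n^2)}$ in all. Apply~\eqref{eq:ent} with $Q=E(\Gamma)$, and specialize $\Gamma$ as in the previous proof.
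\end{proof}

In the worst case these two parameters are much larger. Let $2K_m$ be the disjoint union of two cliques of size $m$. The argument below is the standard negative type inequality for Hamming distances. Alon, Jin and Sudakov~\cite{AJS} use the same graph for a related parameter, the threshold Prague dimension.

\begin{prop}\label{pr:two}
We have $\rmax(2K_m)\ge m$ and $\ravg(2K_m)\ge m/2$.
\end{prop}

\begin{proof}
A set that meets the cliques in $x$ and $y$ vertices separates $x(m-x)+y(m-y)$ edges and $x(m-y)+y(m-x)$ non-edges. The second number exceeds the first by $(x-y)^2$. So if a family separates each edge at least $2k$ times and each non-edge at most $2k-j$ times, then $2km(m-1)\le(2k-j)m^2$, that is, $k\ge jm/2$.

An average-difference representation gives such a family with $j=1$. For a max-difference representation add the sets $\{v:|A_v|\ge i\}$, $i\ge1$. Then $uv$ is separated
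\[
|A_u\bigtriangleup A_v|+\bigl||A_u|-|A_v|\bigr|=2\max\{|A_u\setminus A_v|,|A_v\setminus A_u|\}
\]
times, so we may take $j=2$.
\end{proof}

\section{Constructions of cutting families}\label{s:upper}

We write $N(u)$ for the neighbourhood of $u$. If $I$ is an interval of the order, the {\em local sets} of $I$ are the sets
\[
\{z\}\cup\{v: v\text{ is after }I\},\qquad z\in I.
\]
Together they cut every pair inside $I$ once, and they cut no other pair.

\subsection{Partitions into cliques}

\begin{proof}[Proof of Theorem~\ref{th:chi}]
Let $\theta=2\lceil\chi(\overline G)/2\rceil$. Partition $V$ into cliques $C_1,\dots,C_\theta$, one of them possibly empty, and place them in this order. Put $C_{>i}=\bigcup_{j>i}C_j$. Take the following sets.
\begin{itemize}
\item[(i)] For $i<j$ with $j-i$ odd and each $z\in C_i$, the set $\{z\}\cup(C_j\setminus N(z))\cup C_{>j}$.
\item[(ii)] For $i<j$ with $j-i$ even and each $z\in C_j$, the set $(C_i\cap N(z))\cup(C_{>i}\setminus\{z\})$.
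\item[(iii)] For even $i$, the set $V\setminus C_{>i}$.
\item[(iv)] For even $i$, the set $V\setminus C_i$.
\end{itemize}
Let $u\in C_a$ and $v\in C_b$ with $a<b$. A set of type (i) cuts this pair exactly when $z=u$ and either $j>b$, or $j=b$ and $uv\in E$. A set of type (ii) cuts it exactly when $z=v$ and either $i<a$, or $i=a$ and $uv\in E$. So the sets with $(i,j)=(a,b)$ cut the pair once if it is an edge, and not at all otherwise. The other sets contribute as follows.
\[
\begin{array}{cc|cccc}
a&b&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\ \hline
\text{even}&\text{odd}&(\theta-b-1)/2&a/2&(b-a+1)/2&0\\
\text{odd}&\text{even}&(\theta-b)/2&(a-1)/2&(b-a-1)/2&1\\
\text{even}&\text{even}&(\theta-b)/2&(a-2)/2&(b-a)/2&1\\
\text{odd}&\text{odd}&(\theta-b+1)/2&(a-1)/2&(b-a)/2&0
\end{array}
\]
Every row sums to $\theta/2$. Thus the threshold $k=\theta/2+1$ is correct for all pairs from different cliques. The pairs inside a clique are edges, and we take care of them by adding $k$ copies of the local sets of each $C_i$.
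\end{proof}

\begin{lemma}\label{l:delete}
If $C$ is a clique of $G$, then $\rmin(G)\le\rmin(G-C)+1$.
\end{lemma}

\begin{proof}
Take a $k$-cutting family of $G-C$. Put $C$ at the end of the order and add $C$ to every member. Include the set $\{u\}\cup(C\setminus N(u))$ for each $u\notin C$. For each $v\in C$ include $\{v\}$ and $k$ copies of $V\setminus\{v\}$. A pair outside $C$ is cut once more than before. A pair with one vertex in $C$ is cut $k+1$ times if it is an edge, and $k$ times otherwise. A pair inside $C$ is cut at least $k+1$ times.
\end{proof}

\subsection{Upper bounds for random graphs}

For a family $\cX$, the {\em degree} of a vertex is the number of members containing it, and $\deg_\cX(u,v)$ is the number of members containing both $u$ and $v$.

\begin{lemma}\label{l:codeg}
Let $k\ge1$. Let $\cX$ be a family with all degrees at most $k$, and let $\cI$ be a family of intervals in some order of $V$. Suppose that for all distinct $u,v$
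\[
uv\in E(G)\iff\deg_\cX(u,v)\le\deg_\cI(u,v).
\]
Then $\rmin(G)\le k$.
\end{lemma}

\begin{proof}
Add singletons to $\cX$ until all degrees equal $k$, and then add the local sets of every member of $\cI$. The pair $u<v$ is cut $k-\deg_\cX(u,v)+\deg_\cI(u,v)$ times.
\end{proof}

We shall group vertices according to their neighbourhoods in a small block. This method comes from the theory of biclique partitions, where it is due to Lupanov and Nechiporuk; see Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux~\cite{KPSS} for its history. They balance the degrees by an almost regular tournament, as we do, and the bipartite case below is essentially their construction. The non-bipartite case needs a correction inside the groups, which is supplied by Lemma~\ref{l:codeg}.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:bip} and~\ref{th:main}]
For $G\in\Gnp$, the theorem of Bollob\'as~\cite{Bol} gives $\chi(\overline G)=(\frac12+o(1))\,n\log(1/p)/\log n$ with high probability. So Theorem~\ref{th:chi} yields the constant $\log(1/p)/4$. It remains to obtain the constant $H/2$ in both models.

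Fix $0<\eta<1/20$. Let $\ell=\lfloor(1-10\eta)(\log n)/H\rfloor$, and let $s\sim n^{1-8\eta}$ be a multiple of $\ell$. Our parameters do not increase on passing to an induced subgraph. We may therefore work with a random graph on $ms$ vertices with $m$ odd, or a random bipartite graph on $ms+ms$ vertices with $m$ even, where $n\le ms\le n+2s$.

Divide the vertex set, or each side, into $m$ {\em groups} of size $s$, and divide each group into {\em blocks} of size $\ell$. Order the vertices so that all groups and blocks are intervals. In the non-bipartite case take a regular tournament on the groups. In the bipartite case direct an arc from the $i$th group of the first side to the $j$th group of the second side if $i+j$ is even, and in the opposite direction otherwise. In either case all in- and out-degrees equal $\lfloor m/2\rfloor$.

Let $W\to W'$ be an arc and $B\subseteq W'$ a block. The {\em trace} of $u\in W$ on $B$ is $B\setminus N(u)$. It equals a given set $S$ with probability $\pi(S)=q^{|S|}p^{\ell-|S|}$. Call $S$ {\em typical} if
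\[
n^{-1+9\eta}\le\pi(S)\le n^{-1+11\eta}.
\]
A block has at most $n^{1-9\eta}$ typical subsets. For a random trace $S$, the quantity $-\log\pi(S)$ is a sum of $\ell$ independent bounded variables, and its mean is $H\ell=(1-10\eta)\log n+O(1)$. By Hoeffding's inequality the trace is atypical with probability at most $n^{-\gamma}$, for some constant $0<\gamma<\eta$.

For every such $W$ and $B$ put into $\cX$
\begin{itemize}
\item the set $S\cup\{u\in W:B\setminus N(u)=S\}$, for each typical $S\subseteq B$;
\item the set $\{u\}\cup(B\setminus N(u))$, for each $u\in W$ with an atypical trace on $B$.
\end{itemize}
For a given block $B$ we create at most $mn^{1-9\eta}=O(n^{1-\eta})$ sets of the first kind. By Chernoff's inequality, with high probability we create at most $2n^{1-\gamma}$ sets of the second kind for every $B$. So at most $M_2=\lceil3n^{1-\gamma}\rceil$ sets are created for each block. Apart from the sets created for its own block, a vertex lies in exactly one set for each block to which its group points. Hence all degrees are at most
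\begin{equation}\label{eq:deg}
\frac{ms}{2\ell}+M_2=\left(\frac H{2(1-10\eta)}+o(1)\right)\frac n{\log n}.
\end{equation}
If the groups of $u$ and $v$ are joined by an arc, then $\deg_\cX(u,v)$ is $0$ when $uv$ is an edge, and $1$ otherwise.

In the bipartite case add the two sides to $\cX$. Now two vertices lie in a common member if and only if they are non-adjacent. Add singletons, at least one for each vertex, to make all degrees equal. The sets $A_v=\{X:v\in X\}$ show that $\fKn(G)$ exceeds~\eqref{eq:deg} by at most $2$. This bounds all three parameters in Theorem~\ref{th:bip}.

In the non-bipartite case, consider two vertices $u,v$ of the same group $W$. The contribution to $\deg_\cX(u,v)$ of the arcs leaving $W$ is the number of blocks, in the groups to which $W$ points, on which $u$ and $v$ have the same typical trace. This is a binomial variable. Its mean $\mu$ is the same for all such pairs, and
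\[
\mu\le n\sum_{S\text{ typical}}\pi(S)^2\le n^{11\eta}.
\]
By Chernoff's inequality it differs from $\mu$ by more than $n^{6\eta}$ with probability at most $2\exp(-n^\eta/3)$. So with high probability this happens for no pair. The arcs entering $W$ contribute at most $M_2$ if $u$ and $v$ are in the same block, and nothing otherwise.

Let $\cI$ consist of $M_1=\lfloor\mu+n^{6\eta}\rfloor$ copies of each group and $M_2$ copies of each block. Then $\deg_\cX(u,v)\le\deg_\cI(u,v)$ for all pairs inside a group. For every non-edge $uv$ inside a group add $\lceil2n^{6\eta}\rceil+1$ copies of $\{u,v\}$ to $\cX$, and add $M_2$ further copies if $u$ and $v$ are in the same block. Now $\deg_\cX(u,v)>\deg_\cI(u,v)$ holds exactly for the non-edges of $G$. The degrees have grown by
\[
O(sn^{6\eta}+\ell M_2)=O(n^{1-2\eta}+n^{1-\gamma}\log n)=o(n/\log n).
\]
By Lemma~\ref{l:codeg}, the right hand side of~\eqref{eq:deg} bounds $\rmin(G)$. Since $\eta$ is arbitrary, both theorems follow.
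\end{proof}

\subsection{Upper bounds for all graphs}

Large cliques are dealt with by Lemma~\ref{l:delete}. In their absence we use independent sets.

\begin{lemma}\label{l:indep}
Let $\ell\le t$ and $\rho$ be positive integers. If $G$ has $n$ vertices and every set of $\rho$ vertices contains an independent set of size $t$, then
\[
\rmin(G)\le\frac n{2\ell}+\frac n{2t}+(2^\ell+1)\rho .
\]
\end{lemma}

\begin{proof}
Choose disjoint independent $\ell$-sets $B_1,\dots,B_m$ that cover all but fewer than $\rho$ vertices. By Lemma~\ref{l:delete}, deleting the uncovered vertices lowers $\rmin$ by less than $\rho$. Take a tournament on the blocks $B_i$ with all in- and out-degrees at most $m/2$.

Fix a block $B$. The blocks pointing to $B$ contain at most $n/2$ vertices. Classify these vertices $u$ by their trace $S=B\setminus N(u)$, and split each class into independent $t$-sets and fewer than $\rho$ singletons. For every piece $T$ of the class of $S$, put the independent set $S\cup T$ into $\cX$. Put $B$ into $\cX$ as well.

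After doing this for all blocks, two vertices lie in a common member if and only if they are non-adjacent. A vertex lies in at most $n/(2t)+2^\ell\rho$ sets created for its own block, and in at most $m/2\le n/(2\ell)$ others. Apply Lemma~\ref{l:codeg} with $\cI=\emptyset$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:max}]
By the theorem of Erd\H os and Szekeres~\cite{ES}, every graph on $\binom{a+b}a$ vertices has a clique of size $a+1$ or an independent set of size $b+1$.

Let $s=\lfloor\frac13\log n-\log\log n\rfloor$. Delete cliques of size $s$ from $G$ as long as possible, and let $n'$ vertices remain. Lemma~\ref{l:indep} applies to the remaining graph with $\ell=t=s$ and $\rho=4^s$. Together with Lemma~\ref{l:delete} this gives
\[
\rmin(G)\le\frac{n-n'}s+\frac{n'}s+2\cdot8^s=(3+o(1))\frac n{\log n}.
\]

Now let $G$ have clique number $\omega=o(\log n)$. Fix $0<\eta<1$, and take $\ell=\lfloor(1-\eta)\log n\rfloor$, $t=\lceil(\log n)/\eta\rceil$ and $\rho=\binom{t+\omega}\omega=n^{o(1)}$. Lemma~\ref{l:indep} gives
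\[
\rmin(G)\le\left(\frac1{2(1-\eta)}+\frac\eta2+o(1)\right)\frac n{\log n},
\]
and we let $\eta\to0$.
\end{proof}

\section{Conclusion}

For constant $p$, the asymptotic value of $\rmin$ is now known in both random models. For the maximum over all graphs we have found the order of magnitude but not the constant. By Theorems~\ref{th:chi} and~\ref{th:max}, the constant $\frac12$ is an upper bound in two opposite situations: when the vertices can be covered by $(1+o(1))\,n/\log n$ cliques, and when all cliques have size $o(\log n)$.

\begin{prob}
Does every graph on $n$ vertices satisfy $\rmin(G)\le(\frac12+o(1))\,n/\log n$?
\end{prob}

For constant $p\ge p_0$, Theorem~\ref{th:main} says that $\rmin(G)\sim\chi(\overline G)/2$ with high probability. Our proof does not cover probabilities that depend on $n$.

\begin{prob}
Does $\rmin(G)\sim\chi(\overline G)/2$ hold with high probability for $G\in\Gnp$ whenever $p\to1$ and $n(1-p)\to\infty$?
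\end{prob}

\end{document}
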